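\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{{\it q.e.d}}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bM}{\mathbf M}
\newcommand{\oM}{\overline M}
\newcommand{\git}{/\!\!/}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\ad}{ad}
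\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Donaldson--Uhlenbeck compactification as a scheme]
{The scheme structure of the Donaldson--Uhlenbeck compactification for principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a simple algebraic group and $X$ a smooth complex projective surface. Balaji's Donaldson--Uhlenbeck compactification of the moduli space of $\mu$--semistable principal $H$--bundles on $X$ is built from a faithful representation of $H$, and is independent of it up to homeomorphism. We give this space a {\it canonical structure of reduced projective scheme}, functorial in $H$. For large characteristic class we prove that every representation gives the canonical structure. We show by an example that for small class two representations can give different structures.
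\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is to determine how far the Donaldson--Uhlenbeck compactification for principal bundles is canonical {\it as a scheme}.

Let $X$ be a smooth complex projective surface with a polarisation $\Theta$, and let $H$ be a simple algebraic group. For each faithful representation $\rho:H\hookrightarrow SL(V)$, Balaji \cite{Ba} constructs a reduced projective scheme $M_H(\rho)$ of $\mu$--semistable quasibundles. Write $\oM(\rho)$ for the closure in it of the classes of $\mu$--semistable principal bundles with characteristic class $c$. His main theorem for surfaces \cite[Theorem 1.2]{Ba} identifies $\oM(\rho)$ with a subset of the set of {\it ideal bundles}
\[
\mathfrak M_H(c)=\coprod_{l\ge0}M_H^{\mu\text{-}poly}(c-l)\times S^l(X),
\]
and shows that it is independent of $\rho$ {\it up to homeomorphism}. He also shows that its normalisation is independent of $\rho$, but leaves open whether the space itself has a natural scheme structure. Our first theorem supplies one, with no hypothesis on $X$ or $c$.

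\begin{thm}[Theorem \ref{canonical}]\label{A}
There is a reduced projective scheme $\bM_H(c)$, independent of any representation, with the following properties.
\begin{enumerate}
\item For every faithful $\rho$ there is a finite bijective morphism $\nu_\rho:\oM(\rho)\to\bM_H(c)$. In particular the points of $\bM_H(c)$ are ideal bundles $(P,Z)$.
\item Every nontrivial homomorphism $\phi:H\to H'$ of simple groups, of Dynkin index $m_\phi$, induces a morphism
\[
\bM_H(c)\longrightarrow\bM_{H'}(m_\phi c),\qquad (P,Z)\longmapsto(P(H'),m_\phi Z).
\]
\item Locally $\bM_H(c)$ is the quotient by $H$ of an affine scheme of framed pairs $(P,Z)$. Formally near $(P,Z)$, this scheme is the closure of the locus of bundles in the zero set of $h^2(\ad P)$ functions on the product of an affine space with Uhlenbeck spaces of the plane.
\end{enumerate}
\end{thm}

We then compare the two structures. For all but finitely many $c$, the homeomorphism in Balaji's theorem is an isomorphism and the inclusion is an equality.

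\begin{thm}[Theorem \ref{large}]\label{B}
There is a constant $c_0=c_0(X,\Theta,H)$ with the following property. If $c\ge c_0$, or if $K_X\cdot\Theta<0$, then $\nu_\rho$ is an isomorphism for every $\rho$. The scheme $\oM(\rho)$ is then normal, and its set of points is the whole of $\mathfrak M_H(c)$.
\end{thm}

One would like the independence of $\rho$ to hold for every $c$. This is false, already for vector bundles.

\begin{thm}[Theorem \ref{example}]\label{Cc}
Let $H=SL(48)$ and let $\rho$ be the standard representation. There are $X$, $\Theta$ and $c$ for which the natural homeomorphism $\oM(\rho^\vee)\to\oM(\rho)$ is not a morphism.
\end{thm}

Thus the involution $E\mapsto E^\vee$ of the moduli space of stable vector bundles need not extend to a morphism of J.~Li's compactification \cite{Li}, \cite[\S8.2]{HL}. Tajakka \cite{Ta} has constructed a bijective morphism from Li's space to a moduli space of Bridgeland semistable complexes, and asks whether it is an isomorphism. The example shows that in general it is not.

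The source of the trouble is easy to describe. The quasibundles over a given ideal bundle form a projective scheme which depends on $\rho$. Several branches of the moduli space through this ideal bundle may become disjoint in the space of quasibundles for one representation and remain linked for another. To remove the dependence we replace torsion--free sheaves by Tajakka's complexes, and frame them at one point in the manner of Simpson \cite{Si}. We then compare the boundary with the Uhlenbeck spaces of the plane, which Braverman, Finkelberg and Gaitsgory \cite{BFG} have shown to be intrinsic. The comparison is an algebraic form of the gluing method of Taubes and Donaldson \cite[Chapter 7]{DK}. A different approach to an intrinsic compactification, through a moduli functor, has been proposed by Baranovsky \cite{Bar}.

Theorem \ref{B} needs two auxiliary facts. One is the normality of the Uhlenbeck spaces of the plane, which is left open in \cite{BFG}; see \cite{CB} for $SL(r)$ and \cite{Ch} for symplectic groups. The other is generic smoothness for large $c$, which for $SL(r)$ is found in \cite{Do}, \cite{GL}, \cite{OG}. For want of a published reference covering every $H$, we include proofs of both.

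The paper is arranged as follows. Section 2 collects the preliminaries and Section 3 gives the local model at the boundary. Theorem \ref{A} is proved in Section 4, Theorem \ref{Cc} in Section 5 and Theorem \ref{B} in Section 6.

\subsection{Notations and Conventions}
{\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{enumerate}
\item We work over $\C$ and take $\Theta$ very ample. Stability always means $\mu$--stability.
\item $H$ is connected and simple, of any isogeny type, with Lie algebra $\fh$ and dual Coxeter number $h$. The Dynkin index of $\rho$ is $m$. We put $c(P)=c_2(\ad P)/2h$, so that $c_2(P(V))=m\,c(P)$.
\item $P$ is semistable (resp.\ polystable) if and only if $P(V)$ is so, and tensor products of polystable bundles are polystable \cite{RR}.
\item We fix an element $\tau_0$ of a direct sum of tensor powers of $V^*$, with the volume form as one component, whose $SL(V)$--orbit is closed with stabiliser $H$. An {\it $H$--structure} on a vector bundle is a tensor field $\tau$ with values in $GL(V)\tau_0$. This orbit is closed in the locus where the volume component is nonzero.
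\item The {\it cycle} of a torsion--free sheaf $E$ is that of $E^{\vee\vee}/E$. An {\it arc} is a morphism from $\Spec\C[[s]]$.
\end{enumerate}}

\section{Quasibundles, complexes and framings}

\subsection{The space of quasibundles}
A {\it $\rho$--quasibundle} is a torsion--free sheaf with general fibre $V$ together with an $H$--structure on its locally free locus. (In \cite{Ba} the fibre is $V^*$, which amounts to exchanging $\rho$ and $\rho^\vee$.) Let $\cR$ be the stack of semistable $\rho$--quasibundles with $c_2=mc$, and let $\cL$ be the determinant line bundle $\lambda(u_1)$ of \cite[\S8.1]{HL}. The scheme $M_H(\rho)$ is the reduced image of $\cR$ under any sufficiently large system of sections of a power of $\cL$. We use two facts from \cite[\S\S5--6]{Ba}.
\begin{enumerate}
\item[(B1)] If $s$ is a section of a power of $\cL$, every regular function on $\{s\ne0\}\subset\cR$ descends to the corresponding open subset of $M_H(\rho)$. Indeed it is a ratio of two sections.
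\item[(B2)] Every point of $\oM(\rho)$ is represented by a quasibundle with polystable double dual $P$ and with cycle of the form $mZ$. The point and the pair $(P,Z)$ determine each other.
\end{enumerate}

\subsection{Complexes}
Let $\cS$ be the stack of complexes $E$ on $X$, in the numerical class of the sheaves of $\cR$, such that $\cH^0(E)$ is torsion--free and semistable, $\cH^1(E)$ has finite length, and the other cohomology sheaves vanish. For an effective cycle $\zeta=\sum n_z z$ put $T_\zeta=\bigoplus\cO_z^{n_z}$. We quote:

\begin{thm}[{Tajakka \cite[Theorem 1.1 and \S\S2--3]{Ta}}]
The stack $\cS$ is of finite type and has a projective good moduli space $M^\sigma$. Its closed points are the complexes $F\oplus T_\zeta[-1]$ with $F$ a polystable vector bundle. An ample line bundle on $M^\sigma$ pulls back to a positive power of $\cL$ on $\cR$.
\end{thm}

By (B1) we obtain a morphism $\oM(\rho)\to M^\sigma$. It is finite, since it pulls back an ample bundle to an ample bundle.

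Fix a point $o\in X$ and let $M^\sigma_o\subset M^\sigma$ be the open set where $n_o=0$. The complexes lying over it are vector bundles near $o$. Let $\cS^{fr}$ be the stack of such complexes with a {\it framing}, that is, an identification of the fibre at $o$ with $V$. It is a $GL(V)$--torsor over the preimage of $M^\sigma_o$, so it has a good moduli space $N_V$, affine over $M^\sigma_o$ \cite{Al}.

\subsection{Two lemmas on framings}

\begin{defn}
A vector bundle is {\it admissible} if it is semistable of degree zero and its Jordan--H\"older factors are locally free at $o$.
\end{defn}

Equivalently, away from a finite set not containing $o$, it has a filtration by subbundles whose quotients extend to stable bundles of degree zero. The second part of the next lemma is a variant of the key lemma of \cite[\S2]{Ba}.

\begin{lem}\label{rigid}
\begin{enumerate}
\item Duals, tensor products and direct summands of admissible bundles are admissible. A section of an admissible bundle which vanishes at $o$ is zero.
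\item Let $\mathcal F$ be a vector bundle on an open subset of $X\times\Spec\C[[s]]$ which contains $o$ and all but finitely many points of the closed fibre. Suppose that on the closed fibre $\mathcal F$ is the restriction of an admissible bundle. Then a section of $\mathcal F$ over the generic fibre, whose value at $o$ is regular at $s=0$, is itself regular along $s=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For duals and tensor products use the filtrations and (c). For summands use the additivity of the cycle of the associated graded sheaf. A nonzero section has a nonzero leading term with respect to the filtration. This is a section of a stable bundle of degree zero, so it vanishes nowhere. This proves (1). In (2), if the section had a pole of order $k>0$, multiplying it by $s^k$ would give a nonzero section on the closed fibre vanishing at $o$.
\end{proof}

\begin{rem}\label{structure}
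It follows that a framed admissible bundle has at most one $H$--structure equal to $\tau_0$ at $o$. In a framed family as in (2), such a structure on the generic fibre extends to an $H$--structure on the closed fibre. Indeed the limit of the volume form is a nonzero section of a line bundle of degree zero, so it vanishes nowhere, and (d) applies.
\end{rem}

\begin{lem}\label{points}
The points of $N_V$ are the pairs $(F,\zeta)$, of the right numerical class, where $F$ is a framed admissible bundle and $\zeta$ is an effective cycle on $X-o$. The closed point of $\cS^{fr}$ over $(F,\zeta)$ is $F\oplus T_\zeta[-1]$, and its stabiliser is $\Gamma=\prod GL(n_z)$.
\end{lem}

\begin{proof}
Any $E$ is an iterated extension of $F=\cH^0(E)^{\vee\vee}$ and objects $\cO_z[-1]$. The Rees construction, with weight zero on $F$, degenerates $E$ to some $F\oplus T_\zeta[-1]$ and preserves the framing.

Suppose that $F\oplus T_\zeta[-1]$ specialises further to $F'\oplus T_{\zeta'}[-1]$, and realise this by an arc. By Lemma \ref{rigid}(2), the framed isomorphism from $F$ to the generic fibre specialises to a map $F\to F'$ which is the identity at $o$. Both bundles have degree zero, so this map is an isomorphism. Then $\zeta=\zeta'$, because the two complexes have the same image in $M^\sigma$. Finally, a framed admissible bundle has no automorphisms, and there are no nonzero maps in either direction between $F$ and $T_\zeta[-1]$.
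\end{proof}

\begin{defn}
Let $B=B(c)$ be the algebraic space of $H$--bundles $P$, framed at $o$, with $c(P)=c$ and $P(V)$ admissible. By the above, $B\to N_V$ is injective on points. Let $N_H\subset N_V$ be the closure of its image, with the reduced structure.
\end{defn}

\subsection{The Uhlenbeck spaces of the plane}\label{plane}
Consider $\PP^1\times\PP^1$ with coordinates $x,y$. Here a {\it framing} is a trivialisation along the two lines at infinity. We recall the ADHM description (\cite[Chapter 2]{Na}, \cite[\S5]{BFG}). Let $\mathcal A^n$ be the scheme of quadruples
\[
A_1,A_2\in\End(\C^n),\quad I:V\to\C^n,\quad J:\C^n\to V,\qquad [A_1,A_2]+IJ=0,
\]
and put $U^n_V=\mathcal A^n\git GL(n)$. The moduli space $\mathcal G^n$ of framed torsion--free sheaves with $c_2=n$ is projective over $U^n_V$. The map $\mathcal G^n\to U_V^n$ is surjective, records the double dual and the cycle, and is an isomorphism over the locus of bundles. On $\A^2$ the sheaf is the cohomology of the monad
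\[
\cO^n\xrightarrow{\ (A_1-x,\ A_2-y,\ J)\ }\cO^n\oplus\cO^n\oplus(V\otimes\cO)\xrightarrow{\ (y-A_2,\ A_1-x,\ I)\ }\cO^n .
\]
Put $R_1=(x-A_1)^{-1}$ and $R_2=(y-A_2)^{-1}$. Where they are defined, $v\mapsto(0,R_1Iv,v)$ and $v\mapsto(-R_2Iv,0,v)$ trivialise the cohomology. These trivialisations extend the framing along vertical and horizontal lines respectively, and the transition function from the first to the second is
\begin{equation}\label{g}
g=1+JR_2R_1I .
\end{equation}
Its coefficients in $x^{-1},y^{-1}$ are regular functions on $U^n_V$. A framed bundle is nontrivial on the line $x=a$ (resp.\ $y=a$) exactly when $a$ is an eigenvalue of $A_1$ (resp.\ $A_2$).

Let $\Bun^l_H$ be the moduli space of framed $H$--bundles of class $l$. It depends only on $\fh$. We quote:

\begin{thm}[{Braverman--Finkelberg--Gaitsgory \cite[\S\S2--7]{BFG}}]\label{bfg}
The space $\Bun_H^l$ is smooth and irreducible of dimension $2hl$, and is locally closed in $U_V^{ml}$. Its reduced closure $U^l_H$ is independent of the nontrivial representation $V$ of $\fh$. As a set,
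\[
U_H^l=\coprod_j\Bun_H^{l-j}\times S^j(\A^2),
\]
and the embedding in $U_V^{ml}$ sends $(P,Z)$ to $(P(V),mZ)$.
\end{thm}

In particular a nontrivial homomorphism $\phi:H\to H'$ induces a morphism $U^l_H\to U_{H'}^{m_\phi l}$. On $U_H^l$ the series $g$ takes its values in $H$ and is compatible with $\phi$, since this is so on the dense subset $\Bun^l_H$.

\section{The local structure at the boundary}

Fix an $H$--bundle $P$, framed at $o$, with $F=P(V)$ admissible. Fix also a cycle $Z=\sum l_zz$ on $X-o$ with $c(P)+\deg Z=c$, and put $q=(F,mZ)\in N_V$. Choose ample curves $C_1,C_2$ which avoid $o$ and meet transversally in a finite set $\Sigma$ containing the support of $Z$. Put $X^\circ=X-\Sigma$. At each $z\in\Sigma$ take local equations $x,y$ of $C_1,C_2$, and trivialise $P$ on $D_z=\Spec\C[[x,y]]$.

\subsection{The model}
Let $\fa=\ad P\otimes I_o$. Since $H^0(X^\circ,\fa)=0$, we may choose a decomposition
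\[
H^0(X-C_1-C_2,\fa)=H^0(X-C_2,\fa)\oplus\cH\oplus H^0(X-C_1,\fa),
\]
where $\cH\simeq H^1(X^\circ,\fa)$. Let $\mathfrak m$ be the maximal ideal of an Artin local $\C$--algebra. By induction on the order of nilpotence, each element of $\exp(H^0(X-C_1-C_2,\fa)\otimes\mathfrak m)$ is uniquely a product of three exponentials, one from each summand. The sets $X-C_i$ are affine. Hence every framed deformation of $P|_{X^\circ}$ is uniquely isomorphic to the bundle $P_a$ with transition function $\exp a$, for a unique $a\in\cH\otimes\mathfrak m$.

In the same way, with $\Pi=x^{-1}y^{-1}\fh[x^{-1},y^{-1}]$, we have
\[
\fh[[x,y]][1/xy]=\fh[[x,y]][1/y]\oplus\Pi\oplus x^{-1}\fh[[y]][x^{-1}].
\]
Let $\exp\pi_z(a)$ be the middle factor of $\exp a$ for this decomposition at $z$. The outer factors identify $P_a$ on $D_z-z$ with the bundle whose transition function is $\exp\pi_z(a)$. The bundle $P_a$ extends across $z$ if and only if $\pi_z(a)=0$.

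\begin{defn}
Consider the functor on Artin rings which consists of an element $a\in\cH\otimes\mathfrak m$ and points $u_z$ of $U_H^{l_z}$, centred at the origin, such that
\begin{equation}\label{match}
\exp\pi_z(a)=g(u_z)\qquad(z\in\Sigma).
\end{equation}
Let $Y=Y(P,Z)$ be the spectrum of the complete local ring which pro-represents it. Let $Y^\circ\subset Y$ be the open subscheme where every $u_z$ lies in $\Bun_H^{l_z}$.
\end{defn}

Here $g(u_z)$ is a polynomial in $x^{-1},y^{-1}$, since its coefficients are homogeneous functions of increasing degree. To see that $Y$ exists, note that the linear part of $\pi=(\pi_z)$ is the middle map of the exact sequence
\[
0\to H^1(X,\fa)\to H^1(X^\circ,\fa)\to H^2_\Sigma(X,\fa)\to H^2(X,\ad P)\to0 .
\]
Split this sequence. The component of \eqref{match} in the image of the middle map can be solved uniquely, order by order, for the component of $a$ complementary to $H^1(X,\fa)$. Therefore:
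\begin{equation}\label{ci}
\begin{array}{c}
Y\text{ is cut out by }h^2(\ad P)\text{ equations in}\\
\text{the completion of }H^1(X,\fa)\times\prod_zU_H^{l_z}\text{ at the origin.}
\end{array}
\end{equation}

\subsection{Gluing}
We use two general facts. First, for $S$ of finite type, perfect complexes and $S$--flat coherent sheaves on $X\times S$ can be glued from their restrictions to $X^\circ\times S$ and to the $D_z\times S$ (formal gluing; see \cite[\S5]{Bh}).

Second, a homomorphism from a coherent sheaf on $X\times S$ to $\cO$, given on $X^\circ\times S$, extends uniquely across $\Sigma\times S$. If $S$ is proper over a complete local ring, Grothendieck's existence theorem then shows that a compatible system of such homomorphisms over the truncations of $S$ is algebraic. We express this by saying that {\it formal tensors are algebraic}. Polynomial identities between tensors which hold formally also hold algebraically. Both facts apply equally on $\PP^1\times\PP^1$.

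\begin{prop}\label{local}
\begin{enumerate}
\item There is a closed immersion $\iota:Y\to\Spec\widehat\cO_{N_V,q}$.
\item Let $\widetilde Y\to Y$ be the pull-back of $\prod\mathcal G^{ml_z}\to\prod U_V^{ml_z}$. It carries a flat family of framed semistable quasibundles which induces $\iota$. The cycle of each member is divisible by $m$, and is zero exactly over $Y^\circ$.
\item Every point of $N_H$ is of the form $q=(P(V),mZ)$, and the completion of $N_H$ at $q$ is the reduced closure of $Y^\circ$.
\item $B_{red}\to N_H$ is an open immersion.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Y_k$ be an Artinian truncation of $Y$, and let $S_k\to Y_k$ be the pull-back of $\prod\mathcal A^{ml_z}\to\prod U_V^{ml_z}$. On $S_k$ the matrices $A_1,A_2$ are nilpotent. So on $D_z-z$ the monad, placed in degrees $-1,0,1$, is the bundle with transition function $g(u_z)$. By \eqref{match} this is $P_a(V)$. Gluing gives a morphism
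\[
[S_k/\Gamma]\longrightarrow\cS^{fr}.
\]
Invariants commute with base change in characteristic zero, so the good moduli space of $[S_k/\Gamma]$ is $Y_k$. We obtain compatible maps $Y_k\to N_V$, which define $\iota$.

The closed point of $[S_k/\Gamma]$, where all the matrices vanish, goes to $F\oplus T[-1]$ with $T=T_{mZ}$. The stabilisers agree by Lemma \ref{points}. The map on tangent spaces at this point is injective. Indeed $(A_1,A_2)$, $I$ and $J$ are the components of the Kodaira--Spencer class in $\Ext^1(T,T)$, $\Hom(F,T)$ and $\Ext^2(T,F)$. They determine the $u_z$, and $a$ is recovered by restriction to $X^\circ$.

Hence the morphism is a closed immersion on each infinitesimal neighbourhood of the closed point. As $\Gamma$ is reductive, it is surjective on the global functions of these neighbourhoods. The inverse limit of these functions is the complete local ring of the good moduli space \cite[Theorem 1.1]{Al2}. Thus $\widehat\cO_{N_V,q}\to\cO(Y_k)$ is onto for every $k$.

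(2) Perform the same gluing over $\widetilde Y\times_YY_k$, using the universal framed sheaves. By the existence theorem we get a flat family $\cE$ over $\widetilde Y$. The $H$--structure of $P_a(V)$ is a formal tensor, so it is algebraic. By openness the members of $\cE$ are torsion--free and lie in $\cS^{fr}$. The resulting map to $N_V$ is induced by $\iota$, since this is so on each truncation.

The sheaf $\mathcal Ext^1(\cE,\cO)$ is finite over $\widetilde Y$ and commutes with base change, and its lengths give the cycle of each member. It agrees formally, and hence algebraically, with the sum of the corresponding sheaves on the planes. The last assertion therefore follows from Theorem \ref{bfg}.

(3) Take an arc in $N_H$, centred at a point $(F,\zeta)$, whose generic point comes from $B$. After a finite base change it lifts to $\cS^{fr}$ \cite[Theorem A.8]{AHH}. The lift is a vector bundle away from finitely many closed points. Let $\cE$ be the reflexive extension of this bundle. It is a flat family of torsion--free sheaves, and it defines the same arc because $N_V$ is separated. By Remark \ref{structure} its $H$--structure extends to the closed fibre, so that $F=P(V)$.

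Choose $\Sigma$ to contain the support of $\zeta$. Modulo each power of $s$, the restriction of $\cE$ to $X^\circ$ is $P_a(V)$ for a unique $a$. For $z\in\Sigma$, the function $\exp\pi_z(a)$ defines a framed $H$--bundle on
\[
\PP^1\times\PP^1-0=\{x\neq0\}\cup\{y\ne0\}.
\]
Glue its vector bundle to $\cE|_{D_z}$ and algebraise. We get a flat family of framed torsion--free sheaves with an $H$--structure. Its generic member is locally free, by the comparison of $\mathcal Ext^1$ used in (2). Hence the multiplicity of $\zeta$ at $z$ is $ml_z$ for some integer $l_z$, and we have an arc $u_z$ in $U_H^{l_z}$ which satisfies \eqref{match}.

The two gluings are inverse to each other. So the given arc factors through $Y$, with generic point in $Y^\circ$. Such arcs are dense in the completion of $N_H$. Conversely $Y^\circ$ maps into $N_H$ as a set, by (2).

(4) If $Z=0$, then $Y=Y^\circ$ is the completion of $B$ at $P$. Thus $B_{red}\to N_H$ is injective and \'etale.
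\end{proof}

\section{Construction of the canonical moduli space}

The scheme $Y$ makes no reference to $\rho$. To turn this into a global statement we use the following criterion.

\begin{lem}\label{extend}
Let $f$ be a morphism from $B_{red}$ to a separated scheme of finite type. Suppose that for each point of $N_H$ the pull-back of $f$ to $Y^\circ_{red}$ extends to the reduced closure of $Y^\circ$. Then $f$ extends to $N_H$.
\end{lem}

\begin{proof}
The closure of the graph of $f$ commutes with flat base change. By Proposition \ref{local}, its projection to $N_H$ becomes an isomorphism over every complete local ring of $N_H$. So this projection is an isomorphism.
\end{proof}

\begin{prop}\label{glue}
As $o$ varies, the quotients $N_H\git H$ glue to a reduced scheme $\bM_H(c)$, affine over $M^\sigma$.
\end{prop}

\begin{proof}
Let $o'\neq o$ and work over $M^\sigma_o\cap M^\sigma_{o'}$. Define $N'_H\subset N'_V$ using framings at both points. The stabilisers in Lemma \ref{points} act trivially on the fibre at $o'$. So this fibre descends to a vector bundle on $N_V$ \cite[Theorem 10.3]{Al}, and $N_V'$ is its frame bundle.

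Over $B$, the $H$--structure at $o'$ is a section of $N_V'/H\to N_V$. If we choose $\Sigma$ to avoid $o'$, the bundle $P_a$ extends this section from $Y^\circ$ to $Y$. By Lemma \ref{extend} it extends to $N_H$. Hence $N'_H\to N_H$ is an $H$--torsor, and $N_H\git H=N'_H\git(H\times H)$. The last expression is symmetric in $o$ and $o'$. The resulting identifications satisfy the cocycle condition, because they do so on the dense set of classes of bundles.
\end{proof}

\begin{lem}\label{closed}
If $P$ is polystable, the $H$--orbit of $(P(V),mZ)$ in $N_V$ is closed.
\end{lem}

\begin{proof}
Put $F=P(V)$. The $GL(V)$--orbit is closed, since it comes from a closed point of $\cS$. So a point in the closure of the $H$--orbit is reached by an arc of framings on the constant bundle $F$. By Remark \ref{structure} we get a family of $H$--structures on $F$ with general member $P$ and special member $P'$.

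Write $\End V=\fh\oplus\fh^\perp$. The number $h^0$ is upper semicontinuous for the bundles associated to both summands, and the sum is constant. Therefore $h^0(\ad P')=h^0(\ad P)$. By Remark \ref{structure}, the stabilisers in $H$ of the two points are $\Aut P$ and $\Aut P'$. The two orbits thus have the same dimension, and they coincide.
\end{proof}

\begin{thm}\label{canonical}
The scheme $\bM_H(c)$ is projective and independent of $\rho$, and has the properties {\rm(1)--(3)} of Theorem \ref{A}.
\end{thm}

\begin{proof}
A quasibundle lying over $M^\sigma_o$ has an $H$--structure at $o$. This gives a morphism from the corresponding open part of $\cR$ to $N_V\git H$, which is affine over $M^\sigma_o$. By (B1) it descends, and we obtain a dominant morphism $\nu_\rho:\oM(\rho)\to\bM_H(c)$ over $M^\sigma$. Since $\oM(\rho)$ is finite over $M^\sigma$, so is the reduced scheme $\bM_H(c)$. Hence $\bM_H(c)$ is projective, and $\nu_\rho$ is finite and surjective.

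By Lemma \ref{closed}, $\nu_\rho$ sends $(P,Z)$ to the closed orbit of $(P(V),mZ)$. This orbit determines $(P,Z)$ by Remark \ref{structure}, so $\nu_\rho$ is injective by (B2). This proves (1). Property (3) is Proposition \ref{local} together with \eqref{ci}.

Let now $\phi:H\to H'$ be nontrivial, and let $V'$ be any faithful representation of $H'$. If $P(V)$ is admissible then so is $P(V')$, by Lemma \ref{rigid}. So extension of structure group gives a morphism $f:B_{red}\to N_{H'}$.

The sheaf $\fa$ is a direct summand of its analogue for $P(H')$, and we may choose the complements so that $\cH\subset\cH'$. By the uniqueness of the factorisations, the maps $\pi_z$ commute with $\phi$. Together with the maps $U_H^{l}\to U_{H'}^{m_\phi l}$, this gives a morphism
\[
Y(P,Z)\longrightarrow Y(P(H'),m_\phi Z)\longrightarrow N_{V'} .
\]
Take an arc in $Y(P,Z)$ with generic point in $Y^\circ$. Proposition \ref{local}(2) provides a family for $H$ and a family for $H'$ along it. They are related by extension of structure group formally along $X^\circ$. Since formal tensors are algebraic, the same is true of their generic members. So our morphism agrees with $f$ on $Y^\circ_{red}$.

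By Lemma \ref{extend}, $f$ extends to an equivariant morphism $N_H\to N_{H'}$, given by $(P,Z)\mapsto(P(H'),m_\phi Z)$. The induced maps of quotients glue, since they agree on the classes of bundles. This proves (2). Taking for $\phi$ the identity, with two different representations, we get the independence of $\rho$.
\end{proof}

\section{Dependence on the representation}

In this section $H=SL(48)$ and $\rho$ is the standard representation. We identify $H$--bundles with vector bundles. The letters introduced below are local to this section.

\begin{thm}\label{example}
There are $X$, $\Theta$, $c$ and a point $(P,x)$ in the closure of the stable locus, such that some function regular near $(P,x)$ on $\oM(\rho)$ is not regular there on $\oM(\rho^\vee)$.
\end{thm}

\subsection{Six matrices and a curve}
Choose $p_1,\dots,p_4\in\C^3$ and $q_1,\dots,q_4\in(\C^3)^*$ whose only linear relations are $\sum p_i=0$ and $\sum q_i=0$. Put
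\[
\Lambda=\{\xi\in\End(\C^3):\ q_i(\xi p_i)=0\text{ for all }i\}.
\]
A matrix $v\otimes\lambda$ of rank one lies in $\Lambda$ when the sequences $(q_i(v))$ and $(\lambda(p_i))$ have disjoint supports. Each sequence is nonzero with sum zero, so each support has two elements. Hence up to scalars $\Lambda$ contains exactly six such matrices, $\xi_j=v_j\otimes\lambda_j$. As $\PP(\Lambda)$ meets $\PP^2\times\PP^2\subset\PP^8$ in a finite set, $\dim\Lambda=5$. We number the matrices so that
\begin{equation}\label{dep}
\xi_1\text{ is a linear combination of }\xi_2,\dots,\xi_6 .
\end{equation}

Blow up four points of $\PP^2$, with exceptional curves $e_i$. Let $F_1\subset\cO^3$ consist of the sections with values in $\C p_i$ along each $e_i$. Let $F_2'\subset\cO^3$ consist of the sections killed by $q_i$ along each $e_i$. A homomorphism between these two bundles is a constant matrix, so $\Hom(F_1,F_2')=\Lambda$. This remains true on a smooth curve $C$ of high degree.

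Restrict both bundles to $C$ and twist them by the same very negative line bundle. Choose $x\in C$ off the $e_i$ and put $F_2=F_2'(-x)$. Then taking the polar part at $x$ identifies
\[
\Hom(F_1,F_2(x))=\Lambda .
\]
The bundle of traceless endomorphisms of $F_1\oplus F_2\oplus\cO$ has rank $48$ and splits as
\begin{equation}\label{split}
F_1\oplus F_2\oplus\cO\oplus\cO\oplus F_3 ,
\end{equation}
where $F_3$ is the sum of $F_1^\vee$, $F_2^\vee$ and a bundle independent of the twist. We take the twist so negative that $\Hom(F_3,F_2(x))=0$ and $H^1(F_1^\vee)=0$. For $\lambda\in(\C^3)^*$ we can then choose, linearly in $\lambda$, a map $\tilde\lambda:F_1\to\cO(x)$ with polar part $\lambda$.

\subsection{The surface}
Embed $C$ in the Grassmannian $\mathrm{Gr}$ of rank $7$ quotients of $\C^n$, $n\ge9$, so that the universal quotient $Q$ restricts to a twist of $F_1\oplus F_2\oplus\cO$. Let $\cV$ be the bundle of traceless endomorphisms of $Q$. It has trivial determinant and restricts to \eqref{split} on $C$. It is an irreducible homogeneous bundle, hence stable \cite{Um}. By Bott's theorem the cohomology of a Schur functor of $Q$ lies in a degree divisible by $n-7$, so $H^1(\End\cV)=0$.

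Let $X\subset\mathrm{Gr}$ be a surface cut out by general hypersurfaces containing $C$, of degrees $0\ll d_1\ll d_2\ll\cdots$. All the successive intersections are smooth. A stable bundle remains stable on every smooth hypersurface of sufficiently large degree \cite[Theorem 5.2]{La}. So $\cV$ is stable on $X$ for the hyperplane class $\Theta_0$. Also $H^1(X,\End\cV)=0$, by the Enriques--Severi lemma. From now on $\cV$ denotes the restriction to $X$. The normal bundle $\cN=K_C\otimes K_X^{-1}$ of $C$ is as negative as we please.

The projection of $\cV|_C$ to the second summand $\cO$ in \eqref{split} extends to a surjection from $\cV$ to a line bundle on the curve $44C$. Indeed the obstructions lie in $H^1$ of a fixed bundle on $C$ twisted by positive powers of $\cN^{-1}$. Let $\cV'$ be the kernel of this surjection. It maps onto
\[
F=F_1\oplus F_2\oplus\cO .
\]
For a subsheaf $F'\subset F$, let $E(F')\subset\cV'$ be its preimage. This is locally free when $F'$ is saturated. Put
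\[
P=E(F_1),\qquad G=\ker(\cV\to F_2),\qquad E_\lambda=\ker(\lambda:P\to\cO_x),
\]
where $\lambda$ is a nonzero linear form on the fibre $P_x$. We regard the $\lambda_j$ as such forms through the surjection $P\to F_1$. Note that $\det P=\cO(-48C)$. Whenever we regard one of these sheaves as a quasibundle, we tacitly twist it by $\cO(C)$, which makes its determinant trivial. We take $c=c_2(P(C))+1$.

\begin{lem}\label{van}
\begin{enumerate}
\item For a suitable polarisation $\Theta$, every subsheaf of $\cV$ of rank $48$ with determinant $\cO(-48C)$ is stable.
\item $\Hom(E_\lambda,\cV)=\C$ and $\Ext^1(E_\lambda,\cV)=0$.
\item $\Ext^1(E_\lambda,G)=0$ unless $\lambda$ is proportional to some $\lambda_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\Theta=\Theta_0+\epsilon C$, with $\epsilon$ rational and slightly smaller than $\Theta_0\cdot C/(-C^2)$. It is ample by Nakai's criterion. A proper nonzero saturated subsheaf $S\subset\cV$ has $c_1(S)\cdot\Theta_0\le-1$, while $c_1(S)\cdot C$ is bounded above in terms of $\cV|_C$. As $-C^2$ is large, $c_1(S)\cdot\Theta\le-1/2$. The sheaves in question have slope $-\Theta\cdot C$, so they are stable once $\Theta\cdot C<1/96$. We then replace $\Theta$ by a very ample multiple.

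(2) Write $\cV_j\otimes\cN^{-j}$ for the image of $P\cap\cV(-jC)$ in $\cV|_C\otimes\cN^{-j}$. Then
\[
\cV_0=F_1\oplus F_3,\qquad \cV_j=F\oplus F_3\ \ (0<j<44),\qquad\cV_{44}=\cV|_C .
\]
These bundles do not depend on the $d_i$. The sheaf $\cV/P$ is filtered by the sheaves $(\cV|_C/\cV_j)\otimes\cN^{-j}$. For each of them $\Ext^1(-,\cV)$ is $H^0$ of a fixed bundle twisted by $\cN^{j+1}$, hence zero. Thus
\[
\Hom(E_\lambda,\cV)=\Hom(P,\cV)=\Hom(\cV,\cV)=\C .
\]

By Serre duality it remains to show that $H^1(\cV^\vee\otimes E_\lambda\otimes K_X)=0$. We have $\cV(-45C)\subset E_\lambda$. The quotient is filtered by subsheaves of colength at most one in the $\cV_j\otimes\cN^{-j}$. These contribute no $H^1$, because $K_X|_C$ and $\cN^{-1}$ are very positive. So it suffices to show that $H^1(\End\cV\otimes K_X(-45C))=0$. Since $H^1(\End\cV\otimes K_X)=0$, we must show that sections of $\End\cV\otimes K_X$ on $45C$ extend to $X$.

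Let $C'\subset\mathrm{Gr}$ be defined by the $45$th power of the ideal of $C$, so that $45C=X\cap C'$. Put $\omega=K_{\mathrm{Gr}}(\sum d_i)$, which restricts to $K_X$. The ideal of $45C$ in $C'$ is a quotient of $\bigoplus\cO_{C'}(-d_i)$, and each $\omega(-d_i)$ is very positive on the fixed curve $C'$. Hence sections of $\End\cV\otimes\omega$ extend from $45C$ to $C'$. By Serre vanishing they extend from $C'$ to $\mathrm{Gr}$.

(3) By (2), $\Ext^1(E_\lambda,G)$ is a quotient of $\Hom(E_\lambda,F_2)$. An element of the latter space is a map $P|_C\to F_2(x)$ whose polar part factors through $\lambda$. The kernel of $P|_C\to F_1\oplus F_3$ is filtered by $\cN^{-44}$ and $(F_2\oplus\cO)\otimes\cN^{-1}$. Neither these nor $F_3$ have a nonzero map to $F_2(x)$. So the element lies in $\Lambda$ and has the form $v\otimes\lambda$. It vanishes unless $\lambda$ is proportional to some $\lambda_j$.
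\end{proof}

\subsection{A function on $\oM(\rho)$}
For $1\le j\le6$ and $(s,t)\in\A^2$, the map
\[
(s\xi_j,\ t\tilde\lambda_j):F_1\longrightarrow(F_2\oplus\cO)(x)
\]
is regular on $\ker(\lambda_j:F_1\to\cO_x)$. Let $E_j(s,t)=E(F')$, where $F'\subset F$ is its graph over this kernel. This is a flat family of stable sheaves. Its members are locally free for $(s,t)\ne0$, and $E_j(0,0)=E_{\lambda_j}$.

\begin{prop}\label{function}
There is a function $f$, regular near $(P,x)$ on $\oM(\rho)$, whose pull-backs $f_j(s,t)$ to the six families satisfy
\[
\partial_sf_1(0,0)\neq0,\qquad\partial_sf_j(0,0)=0\quad(j\ne1).
\]
\end{prop}

\begin{proof}
Choose a neighbourhood $M'$ of $(P,x)$ in $M^\sigma$, the complement of an ample divisor, over which all sheaves are stable. Their moduli space $\mathcal M$ is the preimage of $M'$ in the Gieseker moduli space, so it is proper over $M'$. Its fibre over $(P,x)$ consists of the sheaves $E_\lambda$.

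Let $\mathcal J\subset\cO_{\mathcal M}$ be the annihilator of $R^2pr_*(\cE\otimes G^\vee\otimes K_X)$, where $\cE$ is any local universal sheaf. Near $E_\lambda$, represent $Rpr_*R\mathcal Hom(\cE,G)$ by a minimal complex $K^0\to K^1\to K^2$. By Lemma \ref{van}(2), $K^0$ has rank one. By duality $\mathcal J$ is generated by the entries of $K^0\to K^1$. So it defines the largest subscheme over which the inclusion $E_\lambda\to G$ extends.

By Lemma \ref{van}(3), $\mathcal J$ vanishes near every point of the fibre other than the six points $E_{\lambda_j}$. Consequently any germ of $\mathcal J$ at $E_{\lambda_1}$, extended by zero, is a function on the whole formal completion of $\mathcal M$ along the fibre.The inclusion $E_{\lambda_1}\to G$ does not extend to $E_1(s,0)$ modulo $s^2$. Indeed, by Lemma \ref{van}(2), the composite of an extension with $G\to\cV$ would be a unit times the inclusion in $\cV$. But the composite of that inclusion with $\cV\to F_2$ is $s\xi_1\neq0$. So some germ of $\mathcal J$ has nonzero derivative along $\partial_s$.

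By the theorem on formal functions, the resulting formal function is approximated, modulo the square of the maximal ideal of $(P,x)\in M'$, by a regular function on $\mathcal M$. This descends to $\oM(\rho)$ by (B1).
\end{proof}

\subsection{Completion of the proof of Theorem \ref{example}}
Let $S\subset\C^3\times(\C^3)^*$ be the reduced union of the six planes $\C v_j\times\C\lambda_j$. For $(v,\lambda)\in S$ we have $v\otimes\lambda\in\Lambda$. So
\[
\theta=(v\otimes\lambda,\ \tilde\lambda):F_1\longrightarrow(F_2\oplus\cO)(x)
\]
depends regularly on $(v,\lambda)\in S$, and has polar part $(v,1)\otimes\lambda$. The vector $(v,1)$ never vanishes. Hence the kernels of $(v,1):(F_2\oplus\cO)^\vee\to\cO_x$ form a flat family, on which $\theta^\vee$ is regular. Let $F''\subset F^\vee$ be the graph of $-\theta^\vee$ over this kernel.

We have $E(0)^\vee/(\cV')^\vee=F^\vee\otimes\cN$. The preimages of $F''\otimes\cN$ in $E(0)^\vee$ form a flat family of torsion--free sheaves over $S$. At $(\alpha v_j,\beta\lambda_j)$ with $\beta\ne0$, the sheaf $F''$ is the annihilator of the graph of $\theta$, so the member is $E_j(\alpha\beta,\beta)^\vee$. For $\lambda=0$ the member has colength one in $P^\vee$, at the point $x$. We therefore have a morphism $\psi:S\to\oM(\rho^\vee)$ with $\psi(0)=(P,x)$.

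Suppose that $f$ were regular at $(P,x)$ on $\oM(\rho^\vee)$. Then $\psi^*f$ would be the restriction to $S$ of a power series in $(v,\lambda)$. Its term of bidegree $(1,1)$ is $b(v\otimes\lambda)$ for a linear form $b$. On the $j$th plane $\psi^*f=f_j(\alpha\beta,\beta)$. Comparing the coefficients of $\alpha\beta$ gives
\[
b(\xi_j)=\partial_sf_j(0,0).
\]
By Proposition \ref{function} this contradicts \eqref{dep}. \qed

\begin{rem}
By Theorem \ref{canonical}, functions on $M^\sigma$ and on $\bM_H(c)$ are regular on $\oM(\rho^\vee)$. So $f$ comes from neither space. Thus $\nu_\rho$ is not an isomorphism here, and neither is Tajakka's morphism. In particular $\bM_H(c)$ is not normal.
\end{rem}

\section{The comparison for large characteristic class}

\subsection{Functions on the Uhlenbeck space of the plane}

\begin{prop}\label{normal}
The restriction map $\cO(U_V^{md})\to\cO(\Bun_H^d)$ is onto. The variety $U_H^d$ is normal, with rational singularities.
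\end{prop}

We use the monopole coordinates of \cite{FKMM}. The generators $M_\beta(f)$ below are versions of the dressed minuscule monopole operators of \cite{BFN}, which generate the Coulomb branches of quiver gauge theories by a theorem of Weekes \cite{We}. We do not use the theory of Coulomb branches.

\begin{proof}
We may take $H$ simply connected. Let $\cB$ be the image of the restriction map. Put $\cB'=\cB[1/\det A_2]$ and $\Bun'=\{\det A_2\ne0\}\subset\Bun^d_H$. The elements $\det(A_2-a)$, $a\in\C$, generate the unit ideal of $\cB$. By translation in $y$ it therefore suffices to prove that $\cO(\Bun')=\cB'$.

\smallskip
{\it Step 1: Coordinates.}
Put $t=1/y$. Let $e_i,f_i$ be the affine Chevalley generators, where $e_0$ is $t$ times a lowest root vector. Let $a_{ij}=\alpha_j(\alpha_i^\vee)$, and let $n_i$ be the dual Kac labels, so that $\sum n_i=h$. Let $\mathbf N\subset H[[t]]$ be the pro-unipotent group generated by the $e_i$.

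Kashiwara's flag scheme classifies $H$--bundles on the $y$--line with a formal trivialisation at $\infty$ and a reduction to the negative Borel subgroup $B_-$ at $0$. Its open cell is $\mathbf N\cdot*$. A map to it from the $x$--line, sending $\infty$ to $*$, is a framed bundle with a reduction along $y=0$ \cite[\S\S2, 3, 9]{BFG}. If the map meets the $i$th Schubert divisor $dn_i$ times for each $i$, the bundle has class $d$ and the reduction has degree zero, so the bundle lies in $\Bun'$. Writing the map as $n(x)\cdot*$ and putting $n^0=n|_{t=0}$, we have
\[
n=g\,n^0,\qquad g|_{y=0}\,n^0\in B_- .
\]
The second condition determines $n^0$ by a Gauss decomposition of power series in $x^{-1}$. By \eqref{g}, all coefficients of $\log n$ in $t$ and $x^{-1}$ lie in $\cB'$.

Take an index set with $dn_i$ elements of colour $i$, and write $i_k$ for the colour of $k$. Let $\mathfrak S$ be the group of permutations which preserve the colours. Given distinct numbers $w_k$ and nonzero numbers $u_k$, there is a unique $\mathbf N$--valued rational function $n(x)$ with $n(\infty)=1$, regular away from the $w_k$, such that
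\[
n(x)\exp\big(u_ke_{i_k}/(x-w_k)\big)\quad\text{is regular at }w_k .
\]
It is constructed by partial fractions along the central series. The same construction glues any singularities prescribed along disjoint divisors, and works in families.

We get a morphism from the space of $(w,u)$ to $\Bun'$. Its fibres are the $\mathfrak S$--orbits, so it is dominant by dimension. Thus each element of $\cO(\Bun')$ is an $\mathfrak S$--invariant Laurent polynomial $\Phi=\sum\Phi_\mu(w)u^\mu$, where the $\Phi_\mu$ have poles only along the diagonals.

\smallskip
{\it Step 2: Orders along the diagonals.}
Suppose that $\Phi$ is a polynomial in $u$. Choose an exponent $\mu$ occurring in it with $\|\mu\|^2=\sum\mu_k^2$ maximal. Let $k\ne l$ have colours $i,j$, and put $\epsilon=w_k-w_l$. We claim that
\begin{equation}\label{order}
\ord_\epsilon\Phi_\mu\ \ge\
\begin{cases}
\max(a_{ji}\mu_k,\ a_{ij}\mu_l)&\text{if }i\ne j,\\
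2\min(\mu_k,\mu_l)&\text{if }i=j.
\end{cases}
\end{equation}

Let $i\neq j$. In the $j$th root $SL(2)$, the element
\[
\sigma_j(a)=\exp(e_j/a)\,\alpha_j^\vee(1/a)\exp(-f_j/a)=
\begin{pmatrix}0&1\\-1&a\end{pmatrix}
\]
is regular at $a=0$. Since $f_j$ commutes with $e_i$ and fixes $*$, we have
\[
\sigma_j(a)\sigma_i(b)\cdot*=\exp(e_j/a)\exp(a^{-a_{ji}}e_i/b)\cdot* .
\]
Substitute $a=(w_l-x)/u_l$ and $b=(w_k-x)/u'$. For $\epsilon\ne0$ this has the prescribed singularity at $w_l$, by the Serre relation. It also has the prescribed singularity at $w_k$, with $u_k=u'(-\epsilon/u_l)^{-a_{ji}}$. So in the coordinates $u',u_l$ our morphism to $\Bun'$ extends across $\epsilon=0$. This gives $\ord_\epsilon\Phi_\mu\ge a_{ji}\mu_k$, and the other bound follows by symmetry.

Let $i=j$, and put $p=u_k+u_l$, $p'=\epsilon u_l$. Then
\[
\frac{u_k}{x-w_k}+\frac{u_l}{x-w_l}=\frac{p(x-w_l)-p'}{(x-w_k)(x-w_l)} .
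\]
At $\epsilon=0$, $p'\ne0$, this is still a map of degree two to the $i$th Schubert line. Hence $\Phi$ is a polynomial in $p$, $p'$ and the other variables $u$, with coefficients regular along $\epsilon=0$. Consider the part of $\Phi$ of degree $\mu_k+\mu_l$ in $u_k,u_l$ and with the same exponents as $\mu$ in the other variables. By maximality it is divisible by $(u_ku_l)^b$, where $b=\min(\mu_k,\mu_l)$. By Gauss's lemma it is divisible by $(p'(\epsilon p-p'))^b=\epsilon^{2b}(u_ku_l)^b$, with a quotient regular along $\epsilon=0$. This proves \eqref{order}.

\smallskip
{\it Step 3: Vertex operators.}
Realise $\fh$ as the fixed subalgebra of a diagram automorphism of a simply laced algebra $\tilde\fh$, which is $\fh$ itself if $\fh$ is simply laced. Each affine node $i$ is then an orbit of nodes $(i,1),\dots,(i,r_i)$, and $e_i=\sum_s\tilde e_{(i,s)}$. We have $r_0=1$. We number the orbits so that, for adjacent $i,j$ with $r_i=r_j$, the node $(i,s)$ is joined to $(j,s)$.

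In the basic representation of the affine algebra of $\tilde\fh$, regarded as a vertex algebra with field map $\mathsf Y$, consider
\[
\Psi=\prod_k\mathsf Y\big(\exp(u_ke_{i_k}(-1))\vac,\ w_k\big)\vac .
\]
Here $t$ is a scalar parameter, and $\Psi$ lies in the completion of the representation. The $k$th state equals $\prod_s(1+u_k\tilde e_{(i_k,s)}(-1))\vac$.

Let $S=(S_\iota)$ range over the collections consisting of one subset of the indices of colour $i$ for each node $\iota=(i,s)$. Put $p_j(S_\iota)=\sum_{k\in S_\iota}w_k^j$ and
\[
[S]=\prod_{(\iota,k)}u_k\prod_{(\iota,k)<(\iota',l)}(w_k-w_l)^{(\alpha_\iota,\alpha_{\iota'})}.
\]
The products are over the pairs with $k\in S_\iota$, ordered first by $\iota$. Write $\bar\alpha_\iota$ for the finite part of $\alpha_\iota$. The Frenkel--Kac formula \cite[Chapter 5]{FB} gives
\begin{equation}\label{psi}
\Psi=\sum_S\pm\,t^{|S_0|}[S]\,
\exp\Big(\sum_{j>0}\sum_\iota\frac{p_j(S_\iota)}{j}\bar\alpha_\iota(-j)\Big)e^{\sum|S_\iota|\bar\alpha_\iota},
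\end{equation}
with signs depending only on $\beta=(|S_\iota|)$. In particular $\Psi$ is a polynomial in $t$ of degree at most $d$. Let $\kappa(t)=1+\cdots$ be its vacuum coefficient, and let $\gamma=n^{-1}$, expanded at $x=\infty$. We claim that
\begin{equation}\label{tau}
\Psi=\kappa(t)\,\gamma\vac .
\end{equation}

Indeed $\log\gamma$ is rational in $x$, vanishes at $\infty$, and has poles only at the $w_k$. By the residue theorem, its action on a vector $\prod\mathsf Y(v_k,w_k)\vac$ is the sum of the actions on the $v_k$ of its expansions at the $w_k$. Take all $v_k=\vac$ and exponentiate; each weight component involves only finite sums. Near $w_k$, the function $\gamma$ is $\exp(u_ke_{i_k}/(x-w_k))$ times a regular factor. So it sends $\vac$ to $\exp(u_ke_{i_k}(-1))\vac$, up to a scalar coming from the central extension. Comparing the vacuum coefficients proves \eqref{tau}.

We now compute $\kappa$. The bundle is nontrivial on a vertical line exactly at the $w_k$ of colour $0$. By $\mathfrak S$--invariance and degree, $\det(x-A_1)=\prod_{i_k=0}(x-w_k)^m$. Exchanging $x$ and $y$, we see that for a general bundle
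\[
\det(1-tA_2)=\prod_{j=1}^d(1-ty_j)^m
\]
with distinct nonzero $y_j$. The coefficients of $\log\gamma$ in $x^{-1}$ are polynomials in those of $\gamma\vac$, by induction on the degree. So if $\kappa(1/y_j)\ne0$, then by \eqref{tau} the function $g$ has no pole along $y=y_j$. The horizontal trivialisation would then extend over this line, which is absurd. As $\deg\kappa\le d$, we conclude that $\kappa^m=\det(1-tA_2)$.

Taking the $m$th root as a power series, we see that the coefficients of $\kappa$ lie in $\cB$. The top coefficient $\partial$ is a unit of $\cB'$. Up to sign $\partial=[S]$ for the largest $S$, so it is divisible by every $u_k$. By \eqref{tau} and Step 1, all coefficients of $\Psi$ lie in $\cB'$.

\smallskip
{\it Step 4: Generators.}
For a polynomial $f$ in the $p_j(S_\iota)$, put
\[
M_\beta(f)=\sum_{|S_\iota|=\beta_\iota}f(S)[S].
\]
We have $\bar\alpha_0=-\sum_{\iota\neq0}n_\iota\bar\alpha_\iota$, where $n_{(i,s)}=n_i$. So by \eqref{psi}, $M_\beta(f)\in\cB'$ whenever $f$ is a polynomial in the differences $p_j(S_\iota)-n_\iota p_j(S_0)$. The derivation
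\[
D_j=\sum_{i_k=0}w_k^j\,u_k\,\frac{\partial}{\partial u_k}
\]
multiplies $f$ by $p_j(S_0)$. We show that it preserves $\cB'$. It then follows that {\it every $M_\beta(f)$ lies in $\cB'$.}

Replacing $t$ by $(1+\epsilon x^j)t$ in $n$, with $\epsilon^2=0$, multiplies each $u_k$ of colour $0$ by $1+\epsilon w_k^j$. After restoring the normalisation at $x=\infty$, we find that $D_jn^0=0$ and
\[
(D_jg)g^{-1}=\big[-x^jy(\partial_yg)g^{-1}\big]_-,
\]
where $[\ ]_-$ denotes the part vanishing at $x=\infty$.

On the other hand, the formulas $\delta A_2=A_1^jA_2$, $\delta I=A_1^jI$, $\delta A_1=\delta J=0$ preserve the ADHM equation, and define a derivation of $\cO(U_V^{md})$. The equation gives $R_2R_1I=R_1R_2Ig$. Hence
\[
-y(\partial_yg)g^{-1}=yJR_2R_1R_2I,\qquad(\delta g)g^{-1}=yJR_2A_1^jR_1R_2I .
\]
Since $[x^jR_1]_-=A_1^jR_1$, we get $\delta g=D_jg$. A first order deformation of a framed vector bundle is determined by that of $g$, by Hartogs' theorem. So $\delta$ induces $D_j$, and $D_j$ preserves $\cB$ and $\cB'$.

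Taking the largest $\beta$ and dividing by $\partial$, we see also that $\C[w]^{\mathfrak S}\subset\cB'$.

\smallskip
{\it Step 5: Induction.}
Let $\Phi\in\cO(\Bun')$. After multiplying by a power of $\partial$, we may assume that it is a polynomial in $u$. Choose $\mu$ as in Step 2. Let $\Delta_\mu$ be the product of the differences $w_k-w_l$, raised to the powers on the right of \eqref{order}. Then $\Phi_\mu/\Delta_\mu$ is a polynomial in $w$, invariant under the stabiliser $\mathfrak S_\mu$.

For $b\ge1$ define a collection $S^b$ by
\[
S^b_{(i,s)}=\{k:\ i_k=i,\ \mu_k\ge r_i(b-1)+s\},
\]
and let $\beta^b$ be its type. In a product $\prod_bM_{\beta^b}(f_b)$, each exponent $\mu'$ is a sum of characteristic functions of subsets of prescribed sizes. The number $\|\mu'\|^2$ is the sum of the sizes of their pairwise intersections. So $\|\mu'\|\le\|\mu\|$, with equality only if the subsets of each colour are nested. In that case $\mu'\in\mathfrak S\mu$, and $\mu'$ determines the subsets. The coefficient of $u^\mu$ is therefore
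\[
\pm\,\Delta_\mu\prod_bf_b(S^b).
\]
To check the exponents here, note that two indices of the same colour lie together in $\min(\mu_k,\mu_l)$ of the subsets. For adjacent colours with $r_i=r_j$ the exponent is $a_{ij}\min(\mu_k,\mu_l)$. For adjacent colours with $r_i>r_j=1$ it is $-\min(\mu_k,r_i\mu_l)$. These agree with \eqref{order}.

The power sums over the sets $\{k:i_k=i,\ \mu_k\ge b\}$, for $b\geq1$, together with $\C[w]^{\mathfrak S}$, generate $\C[w]^{\mathfrak S_\mu}$. So by subtracting an element of $\cB'$ we can remove the orbit $\mathfrak S\mu$ from $\Phi$, while introducing only exponents of smaller norm. By induction $\Phi\in\cB'$.

\smallskip
Thus $\cO(U_H^d)=\cO(\Bun_H^d)$, and $U_H^d$ is normal. The ADHM symplectic form restricts to a symplectic form on $\Bun_H^d$, because the trace form is nondegenerate on $\fh$. The complement of $\Bun_H^d$ has codimension $2h-2$. If $h\ge3$, the form extends to a resolution by Flenner's theorem \cite{Fl}. If $h=2$, then $\mathcal G^d$ for $V=\C^2$ is a symplectic resolution. In both cases the singularities are symplectic, hence rational \cite{Be}.
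\end{proof}

\subsection{Obstructed bundles}
Put $e(c)=2hc-(\chi(\cO_X)-1)\dim H$. At a point $P$ of $B(c)$, the tangent space has dimension $e(c)+h^2(\ad P)$. The space is smooth there if $H^2(\ad P)=0$.

\begin{prop}\label{generic}
There is $c_1=c_1(X,\Theta,H)$ such that, for $c\geq c_1$, the locus in $B(c)$ where $H^2(\ad P)\ne0$ has dimension at most $e(c)-2$.
\end{prop}

\begin{proof}
Here {\it bounded} means bounded in terms of $X$, $\Theta$ and $H$. Let $P$ be a general point of a reduced component of this locus, of dimension greater than $e(c)-2$, and put $E=\ad P$. We must bound $c$.

Since $E$ is semistable of degree zero, $h^0(E(n))$ and $h^2(E(n))$ are bounded for bounded $n$ \cite[\S3.3]{HL}. So the tangent space to the component maps onto a subspace of bounded codimension in $H^1(E)$. As $P$ is general, every $\sigma\in H^0(E(n))$ extends to first order along this subspace. Thus $\ad\sigma:H^1(E)\to H^1(E(n))$ has bounded rank.

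For bounded $j\ge0$, the cokernel of $H^0(\cO(j))\otimes H^1(E)\to H^1(E(j))$ has bounded dimension. Indeed it embeds in $H^2$ of the tensor product of $E$ with the kernel of $H^0(\cO(j))\otimes\cO\to\cO(j)$. So $\ad\sigma$ has bounded rank on $H^1(E(j))$ as well.

Let $E_n\subset E$ be the subsheaf generated by $H^0(E(n))$.

\smallskip
{\it Claim. For bounded $n\ge0$ there is a bounded $n'$ with $[E,E_n]\subset E_{n'}$.}

Fix $j\ge2$ with $(j-2)\Theta^2>K_X\cdot\Theta$. Take a finite map $X\to\PP^2$ defined by sections of $\cO(1)$, and let $\mathcal F,\mathcal F'$ be the direct images of $E(j)$ and $E(j+n)$. Let $\mathcal F_0\subset\mathcal F$ and $\mathcal F'_0\subset\mathcal F'$ be the subsheaves generated by global sections. We have $H^2(\mathcal F(i))=0$ for $i\ge-2$. So Beilinson's spectral sequence \cite[II.3.1]{OSS} identifies $\mathcal F/\mathcal F_0$, functorially, with the middle cohomology of
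\[
H^1(\mathcal F(-2))\otimes\cO(-1)\to H^1(\mathcal F(-1))\otimes\Omega^1(1)\to H^1(\mathcal F)\otimes\cO .
\]
The same holds for $\mathcal F'$.

The map of complexes induced by $\ad\sigma$ factors through its image, which is a complex of the same shape with terms of bounded rank. Hence $\mathcal F\to\mathcal F'/\mathcal F'_0$ factors through a sheaf in a bounded family. The sheaf $\mathcal F'_0$ is a torsion--free quotient of a trivial bundle of bounded rank. Its slope is bounded above, by the semistability of $E$. So it too lies in a bounded family, by Grothendieck's lemma \cite[1.7.9]{HL}.

It follows that $(\ad\sigma)(\mathcal F)$ lies in a subsheaf of $\mathcal F'$ which is an extension of a quotient of one bounded sheaf by another bounded sheaf. Such a subsheaf is globally generated after a bounded twist. This proves the claim.

\smallskip
By Serre duality $E\otimes K_X$ has a nonzero section, and its divisor of zeros has bounded degree. Dividing by this divisor gives a line subsheaf of $E$ which lies in a bounded family and is a subbundle away from a finite set. It is contained in $E_n$ for a bounded $n$.

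Since $\fh$ is simple, applying the claim at most $\dim H$ times gives a bounded $n'$ such that $E/E_{n'}$ has finite length. Then $E_{n'}$ is a torsion--free quotient, of degree zero, of a bounded number of copies of $\cO(-n')$. By Grothendieck's lemma it lies in a bounded family. So $c_2(E)\le c_2(E_{n'})$ is bounded.
\end{proof}

\subsection{Completion of the proof}
Let $b$ be an upper bound for $h^2(\ad P)$ over all semistable $P$, and put $c_0=c_1+b+1$.

\begin{thm}\label{large}
Suppose that $c\ge c_0$ or that $K_X\cdot\Theta<0$. Then $\bM_H(c)$ is normal, it contains every ideal bundle of class $c$, and $\nu_\rho$ is an isomorphism for every $\rho$. If $K_X\cdot\Theta<0$, it has rational singularities.
\end{thm}

\begin{proof}
Let $\Xi\subset N_V$ be the closure of the set of points $(P'(V),mZ')$ such that $Z'\ne0$ or $H^2(\ad P')\ne0$. We first show that
\[
\dim\Xi\le e(c)-2 .
\]
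Suppose that $c\ge c_0$. The points with $Z'=0$ are covered by Proposition \ref{generic}. Those with $\deg Z'=j\geq1$ form a set of dimension at most $\dim B(c-j)+2j$. Since $h\ge2$, we have $e(c-j)+2j\le e(c)-2j$. If $c-j\ge c_1$, then $\dim B(c-j)\le e(c-j)$. Otherwise $j>b+1$, and $\dim B(c-j)\le e(c-j)+b$. The bound follows in both cases. If $K_X\cdot\Theta<0$, then $H^2(\ad P')$ always vanishes, and the bound holds for every $c$.

Now let $(P,Z)$ be any pair as in Section 3, and let $Y=Y(P,Z)$. By \eqref{ci} and Proposition \ref{normal}, $Y$ is cut out by $h^2(\ad P)$ equations in a Cohen--Macaulay scheme of pure dimension $e(c)+h^2(\ad P)$. So each component of $Y$ has dimension at least $e(c)$. As $\iota$ is a closed immersion, $\iota^{-1}(\Xi)$ has dimension at most $e(c)-2$.

By Proposition \ref{local}(2), the complement of $\iota^{-1}(\Xi)$ lies in $Y^\circ$, and on it $\iota$ factors through the smooth locus of $B$, hence through $N_H$. In particular $q\in N_H$. By Proposition \ref{local}(3), $Y$ coincides on this open set with the completion of $N_H$, which is regular of dimension $e(c)$ there. Thus $Y$ has the expected dimension, is Cohen--Macaulay, and is regular in codimension one. So it is normal, $Y^\circ$ is dense in it, and it is the completion of $N_H$ at $q$.

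Therefore $N_H$ is normal and contains every pair $(P(V),mZ)$. Hence $\bM_H(c)$ is normal and contains every ideal bundle. In characteristic zero a finite bijective morphism from a reduced scheme to a normal one is an isomorphism, so $\nu_\rho$ is an isomorphism.

If $K_X\cdot\Theta<0$, there are no equations in \eqref{ci}. Then $N_H$ has rational singularities by Proposition \ref{normal}, and so has its quotient by Boutot's theorem \cite{Bo}.
\end{proof}

\subsection{Concluding remarks}
\begin{enumerate}
\item The closure of the stable locus, which compactifies the irreducible anti-self-dual connections, is a union of irreducible components of $\oM(\rho)$. It therefore inherits a canonical scheme structure. Under the hypothesis of Theorem \ref{large} it is normal and independent of $\rho$, and Theorem \ref{example} shows that in general it depends on $\rho$.
\item We have not made $c_0$ explicit. For $c<c_0$ we do not know whether $\nu_\rho$ is an isomorphism for at least one $\rho$.
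\item The scheme $\bM_H(c)$ is reduced by construction. We do not claim that it corepresents a moduli functor.
\end{enumerate}

\end{document}
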